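\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{Optimal bounds for the probability that two non-degenerate subspaces span a finite classical space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be the probability that two random non-degenerate subspaces, of given types and complementary dimensions, span a finite symplectic, hermitian or orthogonal space. For each kind of form and each field $\F$ we find the exact infimum of $\rho$, with no restriction on the characteristic or on the parities of the dimensions. Apart from three small pairs of dimensions, $\rho>\prod_{i\ge1}(1-|\F|^{-i})$ whenever the subspaces are not isometric. The proof gives an exact formula for $\rho$ in every case, including quadratic forms in characteristic~$2$. We also obtain optimal bounds in larger ambient spaces. In particular we solve, with the best constant $181/126$, a problem of Glasby, Niemeyer and Praeger on orthogonal spaces over $\F_2$.

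\medskip\noindent\emph{Keywords:} classical space, complementary subspaces, Euler product, characteristic two
\end{abstract}

\section{Introduction}

Choose subspaces of dimensions $n$ and $n'$ at random in an $(n+n')$-dimensional vector space over a finite field $\F$. The probability that they span the space exceeds
\[
\omega=\prod_{i\ge1}(1-|\F|^{-i})
\]
and tends to $\omega$ as $n,n'\to\infty$, see Lemma~\ref{L:VS}. We determine what becomes of this optimal bound when the space carries a form and the subspaces are non-degenerate.

Let $V$ be a non-degenerate symplectic or orthogonal space over $\F=\F_q$, or a non-degenerate hermitian space over $\F=\F_{q^2}$. Let $\cU$ and $\cU'$ be orbits of the isometry group on non-degenerate subspaces of dimensions $n,n'\ge1$. We write $\rho$ for the proportion of pairs $(U,U')\in\cU\times\cU'$ for which $U+U'$ is non-degenerate of dimension $n+n'$. When $\dim V=n+n'$, this says that $U+U'=V$. Lower bounds for $\rho$ are used to analyse recognition algorithms for classical groups \cite{GNP2,GNP3}.

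For $\dim V=n+n'$, Glasby, Niemeyer and Praeger \cite{GNP1} proved, with two small exceptions, that $\rho\ge1-c/|\F|$, where $c=\frac95,\frac53,\frac{43}{16}$ in the unitary, symplectic and orthogonal cases. In the orthogonal case they assumed that $q\ge3$, and that $q$ is odd if $n$ or $n'$ is. Glasby, Ihringer and Mattheus \cite{GIM} used the expander mixing lemma to lower the constants to $1.26$ (for $n,n'\ge2$), $\frac{10}7$ and $\frac32$ (for $n,n'$ even, and including $q=2$). De Boeck and Van de Voorde then found exact formulas for $\rho$ in the symplectic and unitary cases \cite{DV1} and in the orthogonal case with $q$ odd \cite{DV2}, and improved the bounds again. For example, their unitary bound for $n,n'\ge2$ has optimal coefficients up to order $q^{-4}$. Our main result gives the best possible bound for every field and every kind of form.

\begin{theorem}\label{T:main}
Suppose that $\dim V=n+n'$, and let $U\in\cU$ and $U'\in\cU'$.
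\begin{enumerate}[{\rm(a)}]
\item If $n,n'\ge2$, then $\rho\ge\mu$, with $\mu$ as in Table~\ref{tab1}. In each line $\mu$ is the infimum of $\rho$, and equality holds exactly as listed.
\item If $U$ and $U'$ are not isometric, then $\rho>\omega$, except possibly when $V$ is orthogonal and $\{n,n'\}$ is $\{1,2\}$, $\{1,3\}$ or $\{2,4\}$.
\item The least value of $\rho$ with $\min\{n,n'\}=1$ is $1-\frac1{q^2-q}$ in the unitary case and $1-\frac{\gcd(2,q-1)}{q-1}$ in the orthogonal case.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The optimal bound $\mu$ in Theorem~\ref{T:main}. The symbol $(+,-,-)$ means that $V$ is hyperbolic and $U,U'$ are elliptic.}\label{tab1}
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}\toprule
Case&$q$&$\mu$&Equality\\\midrule
unitary&$2$&$\omega=0.688537\ldots$&never\\
&$3$&$\frac{375341}{428220}$&$n=n'=3$\\
&$\ge4$&$1-\frac1{q^2}-\frac{q^2-2}{q^2(q^2+1)(q^2-q+1)}$&$n=n'=2$\\
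symplectic&all&$\omega$&never\\
orthogonal&$2$&$\frac{71}{252}$&$n=n'=4$, $(+,-,-)$\\
&$\ge3$&$1-\frac1q-\frac2{q^2}+\frac2{q^2(q-1)^2}$&$n=n'=2$, $(+,-,-)$\\\bottomrule
\end{tabular}
\end{table}

All three exceptions in (b) are needed. For $q=3$ they give the values $\frac13,\frac12,\frac{43}{78}$ for suitable orbits, whereas $\omega=0.5601\ldots$.

Larger spaces $V$ were studied in \cite{GNP2}, with $n,n'$ even and $q\ge3$ in the orthogonal case, and later in \cite{DV1,DV2}. The Problem in \cite[Section~1]{GNP2} asks for a bound $\rho\ge1-c/q$ with $c<2$ for orthogonal spaces over $\F_2$ of any dimension at least $n+n'$.

\begin{theorem}\label{T:large}
Suppose that $\dim V>n+n'$. If $V$ is symplectic or orthogonal and $n,n'$ are even, then $\rho>\omega$. If $V$ is hermitian, then $\rho\ge\frac{(q-1)(q^2-q-1)}{q(q^2-q+1)}$, with equality when $\dim V=3$.
\end{theorem}

Thus, for even $n,n'$, the last three lines of Table~\ref{tab1} give the infimum over all ambient dimensions. In particular the Problem has a positive answer, and the best constant is $c=\frac{181}{126}$.

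Our strategy is to fix $U$ and $U'$ as abstract spaces and to choose the pairing between them at random. Moving a small orthogonal summand from $U$ to $U'$ then gives a short recurrence (Section~\ref{S:double}). This is a variant of the classical method of counting matrices by bordering them, as in \cite{Mac}. It expresses $\rho$ in every case through one family of polynomials, and Watson's transformation compares these with the proportion for a space without a form.

In the cases treated in \cite{DV1,DV2}, our exact formulas are other forms of the formulas found there. To our knowledge, the formulas for quadratic forms in characteristic~$2$, the comparison with $\omega$, and the determination of the infimum for every field are new. We do not treat the following question.

\begin{problem}
Find the optimal bound when $V$ is orthogonal, $\dim V>n+n'$, and $n$ or $n'$ is odd.
\end{problem}

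Theorems~\ref{T:U}, \ref{T:Sp} and~\ref{T:O} together prove Theorem~\ref{T:main}. We prove Theorem~\ref{T:large} in Section~\ref{S:large}.

\section{Notation and strategy for proving Theorem~\ref{T:main}}

Put $d=\dim V$, $t=1/q$ and $\tau=1/|\F|$. Put $x=-t$ in the unitary case and $x=t^2$ otherwise. We write $(a;p)_k=\prod_{i=0}^{k-1}(1-ap^i)$ and $(x)_k=(x;x)_k$. Euler's pentagonal number theorem gives
\[
1-\tau-\tau^2<\omega<1-\tau-\tau^2+\tau^4,
\]
and $\omega=0.288788\ldots$, $0.688537\ldots$, $0.876560\ldots$ for $|\F|=2,4,9$.

An $n$-subspace of $\F^{n+n'}$ has $|\F|^{nn'}$ complements. So the proportion of spanning pairs in the absence of a form is
\[
\rho_0(n,n')=\frac{(\tau;\tau)_n(\tau;\tau)_{n'}}{(\tau;\tau)_{n+n'}}.
\]
We shall prove bounds of the shape $\rho\ge(1-\delta)\rho_0$. The next lemma tells us how large $\delta$ may be.

\begin{lemma}\label{L:VS}
Let $\rho_0=\rho_0(n,n')$ and $\Lambda=(\tau^n+\tau^{n'}-\tau^{n+n'})/(|\F|-1)$. Then
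\[
\omega/\rho_0=(\tau^{n'+1};\tau)_\infty(\tau^{n+1};\tau)_{n'}<1/(1+\Lambda).
\]
Hence $(1-\delta)\rho_0>\omega$ if $\delta\le\Lambda/(1+\Lambda)$. This condition holds if $\delta\le\tau^{k+1}/(1-\tau+\tau^{k+1})$ for some $k\in\{n,n'\}$, and so also if $\delta\le\tau^{k+1}$.
\end{lemma}

\begin{proof}
The equality is immediate. The product has the form $\prod(1-a_i)$ with $\sum a_i=\Lambda$, and $\prod(1-a_i)^{-1}>1+\sum a_i$. Finally, $\Lambda\ge\tau^k/(|\F|-1)$.
\end{proof}

For $m,l\ge0$ put $F_j(m)=\prod_{i=0}^{j-1}(1-x^{m-i})$, and define
\begin{equation}\label{E:P}
P_{m,l}=\sum_{j=0}^{\min\{m,l\}}(-t)^jx^{\binom j2}\frac{F_j(m)F_j(l)}{(x)_j},\qquad
B_{m,l}=\frac{(x)_m(x)_l}{(x)_{m+l}},\qquad r_{m,l}=B_{m,l}P_{m,l}.
\end{equation}
Thus $P_{m,l}=P_{l,m}$, $P_{m,0}=1$ and $P_{m,1}=1-t+tx^m$. We set $P_{m,l}=0$ if an index is negative.

\begin{lemma}\label{L:P}
For $m,l\ge0$ we have
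\begin{align}
P_{m+1,l}&=P_{m,l}-tx^m(1-x^l)P_{m,l-1},\label{E:I1}\\
P_{m+1,l}-P_{m,l+1}&=t(x^l-x^m)P_{m,l},\label{E:I2}\\
P_{m,l}&=\frac{(t;x)_m(t;x)_l}{(t;x)_{m+l}}\Bigl(1+\sum_{j=1}^{\min\{m,l\}}T_j\Bigr),\label{E:W}
\end{align}
where, with $\gamma(k)=(1-x^k)/(1-tx^{k-1})$,
\[
T_j=t^{2j}x^{j(m+l-j)}\,(1-tx^{m+l-2j})\frac{(tx^{m+l-j+1};x)_{j-1}}{(x)_j}\prod_{i=0}^{j-1}\gamma(m-i)\gamma(l-i).
\]
Consequently $r_{m,l}=\rho_0\cdot(1+\sum_jT_j)$, where $\rho_0=\rho_0(m,l)$ if $x=-t$ and $\rho_0=\rho_0(2m,2l)$ if $x=t^2$. Moreover $r_{m,l}\to\omega$ as $m,l\to\infty$.
\end{lemma}

\begin{proof}
Equations \eqref{E:I1} and \eqref{E:I2} follow term by term from
\begin{align*}
\bigl(F_j(m+1)-F_j(m)\bigr)F_j(l)&=x^{m+1-j}(1-x^j)(1-x^l)F_{j-1}(m)F_{j-1}(l-1),\\
F_j(m+1)F_j(l)-F_j(m)F_j(l+1)&=x^{1-j}(1-x^j)(x^m-x^l)F_{j-1}(m)F_{j-1}(l).
\end{align*}
In Watson's transformation \cite[(2.5.1)]{GR}, let the parameters $b,c,d$ tend to infinity. This gives the identity of rational functions
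\begin{multline*}
\sum_{j=0}^m\frac{1-ap^{2j}}{1-a}\,\frac{(a;p)_j(e;p)_j(p^{-m};p)_j}{(p;p)_j(ap/e;p)_j(ap^{m+1};p)_j}\,p^{3\binom j2}\Bigl(-\frac{a^2p^{m+2}}e\Bigr)^j\\
=\frac{(ap;p)_m}{(ap/e;p)_m}\sum_{j=0}^m\frac{(e;p)_j(p^{-m};p)_j}{(p;p)_j}\Bigl(\frac{ap^{m+1}}e\Bigr)^j.
\end{multline*}
Assume $m\le l$, put $p=1/x$, $e=x^l$, $a=tx^{m+l}$, and use $(p;p)_j=(-1)^jx^{-\binom{j+1}2}(x)_j$. The left side becomes $1+\sum T_j$ and the right side becomes $P_{m,l}(tx^l;x)_m/(t;x)_m$. This proves \eqref{E:W}.

The formula for $r_{m,l}$ follows because $(t;x)_k(x)_k$ equals $(\tau;\tau)_k$ if $x=-t$, and $(\tau;\tau)_{2k}$ if $x=t^2$. As $\prod_k(1+t^k)/(1-t^k)$ converges, $|T_j|\le Ct^{2j}|x|^{(m+l)/2}$ with $C$ independent of $j,m,l$. This gives the limit.
\end{proof}

We call a quadratic space \emph{non-degenerate} if the radical of its polar form contains no non-zero singular vector. This radical is then zero, unless $q$ is even and the dimension is odd, when it is a $1$-subspace called the \emph{nucleus}. We denote the sesquilinear or polar form by $\beta$. By Witt's theorem \cite[Theorem~7.4]{Taylor}, each of $\cU,\cU'$ is a full isometry class of subspaces, with one exception. If $V$ has a nucleus, then the non-degenerate subspaces of a given odd dimension less than $d$ form two orbits: those which contain the nucleus and those which do not.

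For a non-degenerate $k$-space $X$, write the order of its isometry group as $|G(X)|=q^{D(k)}g(X)$, where $D(k)=k^2,\binom{k+1}2,\binom k2$ in the unitary, symplectic and orthogonal cases. By the order formulas in \cite{Taylor}, $g(X)=(x)_k$ in the unitary case and $g(X)=(x)_{k/2}$ in the symplectic case. In the orthogonal case
\begin{equation}\label{E:g}
g(X)=\begin{cases}2(x)_j/(1+\sigma t^j)&\text{if $k=2j$ and $X$ has type $\sigma=\pm1$,}\\ \gcd(2,q-1)\,(x)_j&\text{if $k=2j+1$.}\end{cases}
\end{equation}
The zero space has type $+1$.

\section{Double counting and exchange lemmas}\label{S:double}

Let $A,A'$ be non-degenerate spaces, and let $Y\colon A\times A'\to\F$ be a sesquilinear map. We write $A\oplus_YA'$ for the direct sum with the form which extends the forms on $A$ and $A'$ and satisfies $\beta(a,a')=Y(a,a')$. Unless stated otherwise, $Y$ is uniformly random and $W=A\oplus_YA'$. Put
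\[
\pi(A,A')=\Pr(W\text{ is non-degenerate}).
\]

For a non-degenerate $k$-space $X$, let $N(X)$ be the number of isometric embeddings $X\to V$, and put $g^\perp(X)=q^{-D(d-k)}|G(V)|/N(X)$. We read $1/g^\perp(X)$ as $0$ if $X$ is degenerate or $N(X)=0$. If $X\le V$ and $\beta$ is non-degenerate on $X$, then $g^\perp(X)=g(X^\perp)$ by Witt's theorem.

\begin{lemma}[Double counting lemma]\label{L:DC}
Suppose that $\cU$ and $\cU'$ consist of all subspaces of $V$ isometric to $A$ and $A'$ respectively. Then
\[
\rho=\frac{g^\perp(A)g^\perp(A')}{g(V)}\;\E\Bigl[\frac1{g^\perp(W)}\Bigr].
\]
If $d=n+n'$, the expectation equals $\Pr(W\cong V)$.
\end{lemma}

\begin{proof}
A pair of embeddings of $A$ and $A'$ whose images have a direct, non-degenerate sum is the same thing as a map $Y$, with $A\oplus_YA'$ non-degenerate, together with an embedding of $A\oplus_YA'$. Hence $\rho\,N(A)N(A')=\sum_YN(A\oplus_YA')$, summed over such $Y$. The total number of maps $Y$ is
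\[
|\F|^{nn'}=q^{D(d)+D(d-n-n')-D(d-n)-D(d-n')},
\]
so the powers of $q$ cancel.
\end{proof}

In the next lemma $q$ is odd in the orthogonal case. Let $L$ be a non-degenerate space, of dimension $2$ in the symplectic case and dimension $1$ otherwise. For a linear map $f\colon L\to W$, let $L_f$ be the space $L$ with the form $\beta(\lambda,\lambda')-\beta(f\lambda,f\lambda')$.

\begin{lemma}[Exchange lemma]\label{L:ex}
Fix $Y$ and let $W=A\oplus_YA'$. Let
\[
W_1=(A\perp L)\oplus_{Y_1}A'\quad\text{and}\quad W_2=A\oplus_{Y_2}(A'\perp L),
\]
where $Y_1,Y_2$ are uniformly random extensions of $Y$.
\begin{enumerate}[{\rm(a)}]
\item If $W$ is degenerate, then $\Pr(W_1\cong X)=\Pr(W_2\cong X)$ for every non-degenerate $X$.
\item If $W$ is non-degenerate, then $W_i\cong W\perp L_{f_i}$, where $f_1\colon L\to A^\perp$ and $f_2\colon L\to(A')^\perp$ are uniformly random linear maps. Here perpendicular spaces are taken in $W$.
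\end{enumerate}
\end{lemma}

\begin{proof}
As vector spaces, $W_1=W_2=W\oplus L$.

(a) The radical $R$ of $W$ meets $A$ and $A'$ trivially, so it projects injectively into each of them. The pairing of $R$ with $L$ is therefore uniformly distributed in both $W_1$ and $W_2$. We have $\dim R\ge\dim L$, since $\dim R$ is even in the symplectic case. So $W_i$ is degenerate unless this pairing is perfect. If it is perfect, then $R\oplus L$ is hyperbolic, and its perpendicular space is a complement to $R$ in $W$. Then $W_i$ is non-degenerate, and its isometry class depends only on $W$.

(b) For $\lambda\in L\le W_1$, the functional $\beta(\cdot,\lambda)$ on $W$ vanishes on $A$. It therefore equals $\beta(\cdot,f_1\lambda)$ for a unique $f_1\lambda\in A^\perp$. The correspondence $Y_1\mapsto f_1$ is bijective, and $W^\perp=\{\lambda-f_1\lambda:\lambda\in L\}\cong L_{f_1}$. The argument for $W_2$ is the same.
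\end{proof}

\section{The unitary case}

Here $x=-t$, $\tau=t^2$ and $d=n+n'$.

\begin{theorem}\label{T:U}
For hermitian spaces $A,A'$ of dimensions $n,n'$ we have $\pi(A,A')=P_{n,n'}$ and $\rho=r_{n,n'}$. Theorem~\ref{T:main} holds in the unitary case.
\end{theorem}

\begin{proof}
The proportion of vectors $y$ with $\beta(y,y)=1$ in a non-degenerate hermitian $k$-space is $t(1-x^k)$. So Lemma~\ref{L:ex} gives
\[
\pi(A\perp L,A')-\pi(A,A'\perp L)=t(x^{n'}-x^n)\,\pi(A,A').
\]
Since $\pi(A,0)=1$, induction on $n'$ and \eqref{E:I2} give $\pi(A,A')=P_{n,n'}$. Then $\rho=r_{n,n'}$ by Lemma~\ref{L:DC}.

We now apply Lemma~\ref{L:P}, with $n\ge n'$. The sign of $T_j$ is $(-1)^{j(d-j)}$, so $\rho>\rho_0>\omega$ if $d$ is odd.

Let $d$ be even. Here $\gamma(k)=(1-x^k)/(1+x^k)$. This is less than $1$ for even $k$, at most $3$ for $k=1$, and at most $\frac97$ for $k\ge2$. Let $j$ be even with $2\le j<n'$, and put $k=n-j$ and $k'=n'-j$. Then
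\[
\frac{|T_{j+1}|}{T_j}=t^{k+k'+1}\gamma(k)\gamma(k')\,\frac{1-t^{k+k'-1}}{1-t^{k+k'+1}}\cdot\frac{1-t^{d-j+1}}{1+t^{j+1}}.
\]
This is less than $\frac{t^3(1+t)^2}{(1-t)(1-t^3)}\le\frac9{14}$ if $k=k'=1$, and less than $9t^5<1$ otherwise. Hence $\sum_{j\ge2}T_j\ge0$, and $\rho\ge(1-\delta)\rho_0$ where
\[
\delta=-T_1=t^d(1-t^{d-1})\gamma(n)\gamma(n')/(q+1).
\]

Suppose that $n\ge n'+2$. If $n'\ge2$, then $\delta<t^{2n'+2}$. If $n'=1$, then $\delta=t^{n+1}(1+t^n)/(q-1)$, which is at most $t^4$ unless $(n,q)=(3,2)$. In that case $\rho=\frac7{10}>\omega$. So Lemma~\ref{L:VS} proves part (b) of Theorem~\ref{T:main}. Part (c) follows, as $r_{1,1}=1-t^2/(1-t)<\omega$.

Suppose that $n=n'\ge2$, and put $y=t^{2n}$. Then $\Lambda=y(2-y)/(q^2-1)\le y$, so $(1-qy)(1+\Lambda)\le1-y/2$. Therefore
\begin{equation}\label{E:U}
\frac\rho\omega>1+\Lambda-\delta(1+\Lambda)\ge1+y\Bigl(1-\frac y2\Bigr)\frac{2-(q-1)\gamma(n)^2}{q^2-1}.
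\end{equation}
For $q=2$ this gives $\rho>\omega$, and $\omega$ is the infimum by Lemma~\ref{L:P}.

For $q=3$, \eqref{E:U} gives $\rho>\omega$ if $n$ is even, and $\rho/\omega>1-t^{3n}/(1-t^n)^2>1-10^{-7}$ if $n\ge5$ is odd. On the other hand $P_{3,3}=375341/3^{12}$ and $B_{3,3}=3^9/15860$. So $r_{3,3}=\frac{375341}{428220}=0.876514\ldots<\omega-10^{-5}$ is the unique minimum.

For $q\ge4$ and $n\ge3$ we have $(q-1)\gamma(n)^2\le q$, so \eqref{E:U} gives
\[
\rho>\omega-t^6(q-2)/(q^2-1)>1-t^2-t^4-t^5/30.
\]
From \eqref{E:P},
\[
r_{2,2}=1-t^2-t^4-t^5\,\frac{1-4t+t^2-t^3}{(1+t^2)(1-t+t^2)}\le1-t^2-t^4-\frac{3t^5}{64}.
\]
Hence $r_{2,2}$, which is the value in Table~\ref{tab1}, is the unique minimum.
\end{proof}

\section{The symplectic case}

Here and in Section~\ref{S:O} we have $x=t^2$ and $\tau=t$. An alternating form turns out always to increase the probability of spanning.

\begin{theorem}\label{T:Sp}
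For symplectic spaces $A,A'$ of dimensions $n=2m$ and $n'=2l$ we have $\pi(A,A')=P_{m,l}$. If $m,l\ge1$ and $d=n+n'$, then $\rho=r_{m,l}>\rho_0(n,n')>\omega$, and the infimum of $\rho$ is $\omega$.
\end{theorem}

\begin{proof}
Two random vectors $y,y'$ of a non-degenerate symplectic $2k$-space satisfy $\beta(y,y')=1$ with probability $t(1-x^k)$. By Lemma~\ref{L:ex}, $\pi$ satisfies the recurrence \eqref{E:I2}, and so $\pi(A,A')=P_{m,l}$ by induction on $l$. Lemma~\ref{L:DC} gives $\rho=r_{m,l}$. Every $T_j$ is positive, so the rest follows from Lemmas~\ref{L:VS} and~\ref{L:P}.
\end{proof}

For the orthogonal case we need to compare neighbouring values of $P_{m,l}$. Define
\begin{equation}\label{E:zeta}
\zeta=t^{2m+2l-1}\frac{P_{m-1,l-1}}{P_{m,l}},\qquad \xi=(1-x^l)\frac{P_{m,l-1}}{P_{m,l}},\qquad K_{m,l}=(1-\zeta)P_{m,l}.
\end{equation}

\begin{lemma}\label{L:ratio}
The ratio of any two of the numbers $P_{m,l}$ with $m,l\ge1$ is at most $1+t$. For $m,l\ge1$ we have $0<\zeta\le t^{2m+2l-1}/(1-t)$ and $0<\xi\le1+t$.
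\end{lemma}

\begin{proof}
By \eqref{E:W} and \eqref{E:I1}, $(t;x)_\infty<P_{m,l}\le P_{1,1}=1-t+t^3$. Also
\[
(1+t)(t;x)_\infty\ge(1-t^2)(1-t^3)\Bigl(1-\frac{t^5}{1-t^2}\Bigr)=1-t^2-t^3+t^8\ge1-t+t^3.
\]
This proves the first claim. The others follow from it, together with $P_{m,0}=1$ and $P_{m,1}>1-t$.
\end{proof}

\section{The orthogonal case}\label{S:O}

Let $X$ be a non-degenerate quadratic space of dimension $k$. If $k$ is even, its \emph{sign} $s(X)=\pm1$ is its type. If $q$ is odd, let $\chi$ be the quadratic character, with $\chi(0)=0$, and let $\det X$ be the determinant of a Gram matrix of $\beta/2$. We then put $s(X)=\chi((-1)^{\lfloor k/2\rfloor}\det X)$ for every $k$, which agrees with the type when $k$ is even. The dimension and the sign determine $X$. If $q$ is even and $k$ is odd, there is only one isometry class and no sign is defined.

Write $z(X)=s(X)t^{\lfloor k/2\rfloor}$. By \cite[Theorems 6.26, 6.27, 6.32]{LN}, a uniformly random $y\in X$ satisfies
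\begin{equation}\label{E:val}
\Pr(Q(y)=b)=\begin{cases}t+z(X)(1_{b=0}-t)&\text{if $k$ is even,}\\ t+tz(X)\chi(b)&\text{if $k$ and $q$ are odd.}\end{cases}
\end{equation}

Let $\eps,\sigma,\sigma'$ be the signs of $V,U,U'$, when defined, and put
\[
m=\lfloor n/2\rfloor,\quad l=\lfloor n'/2\rfloor,\quad u=\sigma t^m,\quad v=\sigma't^l,\quad h=t^{(n+n')/2}.
\]
When $n,n'$ are both odd, put $\kappa=\sigma\sigma'$ if $q$ is odd and $\kappa=0$ if $q$ is even. When exactly one of $n,n'$ is odd, we take it to be $n$.

\begin{theorem}\label{T:exact}
Let $V$ be orthogonal of dimension $n+n'$ over any finite field, and let $\zeta,\xi$ be as in \eqref{E:zeta}.
\begin{enumerate}[{\rm(a)}]
\item If $n,n'$ are even and $w=\eps\sigma\sigma'$, then $\rho=r_{m,l}(1-\delta)$, where
\begin{equation}\label{E:delta}
\delta=w\bigl(wuv(1-\zeta)-\zeta\bigr)\frac{(1-u)(1-v)}{(1+wu)(1+wv)}.
\end{equation}
\item If $n$ is odd and $n'$ is even, then $\rho=B_{m,l}(P_{m,l}-\theta t^nP_{m,l-1})$. For odd $q$, we have $\theta=\frac{1-v}{1+v}$ if $U^\perp\cong U'$, and $\theta=1$ otherwise. For even $q$, we have $\theta=0$ if $U$ contains the nucleus of $V$, and $\theta=\frac1{1+v}$ otherwise.
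\item If $n,n'$ are odd, then $\displaystyle\rho=r_{m,l}\Bigl(1-\frac{\xi t^n+t^{n'}+\kappa h}{1-\eps h}\Bigr)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:O}
Theorem~\ref{T:main} holds in the orthogonal case. Moreover, if $q=2$ and $n\ge n'\ge2$, then $\rho>\omega$ unless $(\eps,\sigma,\sigma')=(+,-,-)$ and $(n,n')=(4,2)$ or $(4,4)$. In these cases $\rho=\frac27$ and $\rho=\frac{71}{252}$ respectively.
\end{theorem}

Let $A,A'$ have dimensions $n,n'$ and signs $\sigma,\sigma'$. Put $S(A,A')=\E[s(W)]$, where $s(W)=0$ if $W$ is degenerate. The key step is the next lemma, which is proved in the following two subsections.

\begin{lemma}\label{L:key}
The values of $\pi=\pi(A,A')$ and $S=S(A,A')$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}\toprule
(n,n')&\pi&S\\\midrule
(2m,2l)&P_{m,l}&\sigma\sigma'\bigl(P_{m,l}-(1-u)(1-v)K_{m,l}\bigr)\\
(2m+1,2l)&P_{m,l}-tx^m(1-v)P_{m,l-1}&\sigma t^lP_{m,l}\quad(q\text{ odd})\\
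(2m+1,2l+1)&P_{m+1,l}-(tx^l+\kappa h)P_{m,l}&-hP_{m,l}\\\bottomrule
\end{array}
\]
\end{lemma}

We abbreviate $P_{m,l}$ and $K_{m,l}$ to $P$ and $K$. Equation \eqref{E:I1} and its mirror image give, for $l\ge1$,
\begin{equation}\label{E:K}
K_{m+1,l}=P-tx^mP_{m,l-1},\qquad x^mP_{m,l-1}=P-(1-x^m)K.
\end{equation}

\subsection{Proof of Lemma~\ref{L:key} for odd $q$}

In this subsection we allow $n$ or $n'$ to be zero. Put $\nu=\chi(\det W\det A\det A')$ and $\pi^*=\E[\nu]=\chi(-1)^{nn'}\sigma\sigma'S$. The claimed values of $\pi^*$ in the three rows are
\[
P-(1-u)(1-v)K,\qquad vP,\qquad-\chi(-1)tuvP.
\]

Let $L$ be spanned by a vector with $Q$-value $\alpha\ne0$. By \eqref{E:val} and the identity $\sum_b\chi(b(\alpha-b))=-\chi(-1)$, a random $y\in X$ satisfies
\[
\Pr(Q(y)\ne\alpha)=1-t+p(X),\qquad \E\bigl[\chi(\alpha)\chi(\alpha-Q(y))\bigr]=p^*(X).
\]
Here, with $z=z(X)$, the pair $(p(X),p^*(X))$ is $(tz,z)$ if $\dim X$ is even, and $(-t\chi(\alpha)z,-t\chi(-\alpha)z)$ if $\dim X$ is odd. In a non-degenerate $W$ we have $z(A^\perp)=\nu z(A')$ and $z((A')^\perp)=\nu z(A)$. So Lemma~\ref{L:ex} yields
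\begin{align}
\pi(A\perp L,A')-\pi(A,A'\perp L)&=\bigl(p(A')-p(A)\bigr)\,\pi^*(A,A'),\label{E:R1}\\
\pi^*(A\perp L,A')-\pi^*(A,A'\perp L)&=\bigl(p^*(A')-p^*(A)\bigr)\,\pi(A,A').\label{E:R2}
\end{align}
Together with $\pi(A,0)=\pi^*(A,0)=1$, these relations determine $\pi$ and $\pi^*$ by induction on $n'$. The claimed values equal $1$ when $n'=0$, and the first and third rows are symmetric in $A,A'$ (the third by \eqref{E:I2}). It therefore suffices to check that the claimed values satisfy \eqref{E:R1} and \eqref{E:R2}.

Let $M$ be the claimed value of $\pi$ in the second row. By \eqref{E:K} and \eqref{E:I1} (and trivially if $l=0$, when $v=1$),
\begin{gather*}
M=P-t(1-v)\bigl(P-(1-x^m)K\bigr)=vP+(1-v)K_{m+1,l},\\
(1+v)M=P_{m+1,l}+vP.
\end{gather*}
Note that $u^2=x^m$ and $v^2=x^l$. Put $u_1=t\chi(-\alpha)u$ and $v_1=t\chi(-\alpha)v$.

\emph{Case (i): $n,n'$ even.} By the first expression for $M$, the left side of \eqref{E:R1} is $t(v-u)(P-(1-u)(1-v)K)$. The left side of \eqref{E:R2} is $(v-u)P$.

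\emph{Case (ii): $n$ odd, $n'$ even.} Here $z(A\perp L)=u_1$ and $z(A'\perp L)=\chi(\alpha)v$. The left side of \eqref{E:R1} is $t(v+\chi(\alpha)u)\,vP$. The left side of \eqref{E:R2} is
\[
P_{m+1,l}-(1-u_1)(M-vP)+u_1vP=(v+u_1)M.
\]

\emph{Case (iii): $n,n'$ odd.} Here $z(A\perp L)=u_1$ and $z(A'\perp L)=v_1$. By \eqref{E:I2}, the left side of \eqref{E:R1} is
\[
t(v^2u_1-u^2v_1)P=-t\chi(\alpha)(v-u)\cdot\bigl(-\chi(-1)tuvP\bigr).
\]
The claimed value of $\pi$ satisfies $P_{m+1,l}=\pi+tv(u+v)P$ and $P_{m,l+1}=\pi+tu(u+v)P$. So the left side of \eqref{E:R2} is $u_1P_{m+1,l}-v_1P_{m,l+1}=(u_1-v_1)\pi$.

In each case these are the required right sides.\qed

\subsection{Proof of Lemma~\ref{L:key} for even $q$}

The polar forms are now alternating, so Theorem~\ref{T:Sp} applies to them. We keep them fixed and average over the quadratic forms. The forms with the same polar form as $Q$ are the forms $Q+\varphi^2$ with $\varphi$ linear. Let $\psi$ be a non-trivial additive character of $\F$. By \eqref{E:val}, a non-degenerate $2k$-space $X$ satisfies
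\begin{equation}\label{E:Gauss}
s(X)=t^k\sum_{y\in X}\psi(Q(y)).
\end{equation}

\emph{Case (i): $n,n'$ even.} The space $W$ is non-degenerate exactly when its polar form is, so $\pi=P$. Choose the quadratic forms on $A$ and $A'$ independently and uniformly with the given polar forms, and call their signs $s,s'$. For $a,b\in A$, the mean of $\psi(Q(a)+Q(b))$ is $1$ if $a=b$ and $0$ otherwise, and likewise in $A'$. So \eqref{E:Gauss} gives $\E[s]=t^m$ and $\E[s']=t^l$. For a fixed $Y$ with $W$ non-degenerate, it also shows that the means of $s(W)$, $s\,s(W)$, $s's(W)$ and $ss's(W)$ are
\[
t^{m+l},\qquad t^l,\qquad t^m,\qquad x^{m+l}\sum_{a,a'}\psi(Y(a,a'))=x^m\,|\{a\in A:Y(a,\cdot)=0\}|.
\]

For $a\ne0$ the event $Y(a,\cdot)=0$ has probability $x^l$. Given this event, $W$ is non-degenerate exactly when the alternating space $a^\perp/\langle a\rangle$ is, and this has probability $P_{m-1,l}$. Averaging over $Y$ and using the mirror image of \eqref{E:K}, we get
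\[
\E[ss's(W)]=x^mP+(1-x^m)x^lP_{m-1,l}=P-(1-u^2)(1-v^2)K.
\]
The event $(s,s')=(\sigma,\sigma')$ has probability $(1+u)(1+v)/4$. Hence
\begin{align*}
(1+u)(1+v)S&=\E\bigl[(1+\sigma s)(1+\sigma's')s(W)\bigr]\\
&=\sigma\sigma'\bigl((uv+v+u+1)P-(1-u^2)(1-v^2)K\bigr),
\end{align*}
which gives the first row.

\emph{Case (ii): $n$ odd, $n'$ even.} Write $A=A_0\perp\langle e\rangle$ with $Q(e)=1$. Suppose that the radical of $\beta$ on $W$ is a $1$-subspace $\langle a+a'\rangle$, with $a\in A$ and $a'\in A'$. Then $a\ne0$, and after scaling exactly one of the following holds:
\[
(0)\ \ a=e,\ a'=0;\qquad(1)\ \ a=e,\ a'\ne0;\qquad(2)\ \ a\notin\langle e\rangle,\ a'\ne0.
\]
Let $p_0,p_1,p_2$ be the probabilities of these three events.

The vector $e+a'$ lies in the radical exactly when $Y(e,\cdot)=\beta(a',\cdot)$ on $A'$ and $Y(A_0,a')=0$. It then spans the radical exactly when $A_0\oplus_YA'$ is non-degenerate. So $p_0=x^lP$. As in Case (i), for each $a'\ne0$ the radical equals $\langle e+a'\rangle$ with probability $x^{m+l}P_{m,l-1}$. Thus $p_1=x^m(1-x^l)P_{m,l-1}$.

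To find $p_2$, adjoin a vector to $A$ to form a non-degenerate symplectic space, and extend $Y$ at random. The enlarged sum is non-degenerate exactly when one of (0), (1), (2) holds and the new vector is not perpendicular to $a+a'$. This gives the first equation below, and the second then follows from \eqref{E:I1}:
\begin{equation}\label{E:p}
p_0+(1-t)(p_1+p_2)=P_{m+1,l},\qquad p_0+p_1+(1-t)p_2=P.
\end{equation}

The quadratic space $W$ is non-degenerate exactly when one of (0), (1), (2) holds and $Q(a+a')\ne0$. Since $Y(a,a')=\beta(a+a',a')=0$, we have $Q(a+a')=Q(a)+Q(a')$. Add $\varphi^2$ to the form on $A$, where $\varphi$ is a random linear functional with $\varphi(e)=0$. This does not change the isometry class of $A$, and it makes $Q(a)$ uniform in (2). In (1) we must discard the $q^{2l}t(1-v)$ vectors $a'$ with $Q(a')=1$. Hence
\[
\pi=p_0+p_1-tx^m(1-v)P_{m,l-1}+(1-t)p_2,
\]
and \eqref{E:p} gives the second row.

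\emph{Case (iii): $n,n'$ odd.} Write also $A'=A'_0\perp\langle e'\rangle$, and define the events (0), (1), (2) for $A\oplus_YA'_0$. (Equations \eqref{E:p} also hold if $l=0$.) Then $W$ is non-degenerate exactly when one of these events holds and $Y(a,e')\ne0$. So $\pi=(1-t)(p_0+p_1+p_2)=P_{m+1,l}-tx^lP$.

Choose the two quadratic forms uniformly with the given polar forms, subject to $Q(e)Q(e')\ne0$. This does not change their isometry classes. The mean of $\psi(Q(a))$ is $1$ for $a=0$, is $-1/(q-1)$ for $0\ne a\in\langle e\rangle$, and is $0$ otherwise; likewise in $A'$. So for a fixed $Y$ with $W$ non-degenerate, \eqref{E:Gauss} shows that the mean of $s(W)$ is
\[
h\Bigl(-1+(q-1)^{-2}\sum_{b,b'\in\F^\times}\psi\bigl(bb'\,Y(e,e')\bigr)\Bigr).
\]
This equals $0$ if $Y(e,e')=0$, and $-h/(1-t)$ otherwise. Therefore
\[
S=-h\Pr\bigl(W\text{ non-degenerate}\mid Y(e,e')\ne0\bigr)=-h\bigl(p_0+p_1+(1-t)p_2\bigr)=-hP.
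\]
This completes the proof of Lemma~\ref{L:key}.\qed

\subsection{Proof of Theorem~\ref{T:exact}}

We combine Lemmas~\ref{L:DC} and~\ref{L:key} with \eqref{E:g}. When $\eps$ is defined, $\Pr(W\cong V)=(\pi+\eps S)/2$.

(a) For use in Section~\ref{S:large}, we allow $d=n+n'+2f$ with $f\ge0$. Put $w=\eps\sigma\sigma't^f$ and
\begin{equation}\label{E:Phi}
\Phi_f=\prod_{i=1}^f\frac{(1-x^{m+i})(1-x^{l+i})}{(1-x^i)(1-x^{m+l+i})}.
\end{equation}
We have
\[
g^\perp(A)=\frac{2(x)_{l+f}}{1+wv},\qquad g^\perp(A')=\frac{2(x)_{m+f}}{1+wu},\qquad g(V)=\frac{2(x)_{m+l+f}}{1+wuv},
\]
and
\[
2(x)_f\,\E\bigl[1/g^\perp(W)\bigr]=\pi+\eps t^fS=P\bigl(1+w(u+v-uv)+w\zeta(1-u)(1-v)\bigr).
\]
Since $(1+wuv)(1+w(u+v-uv))=(1+wu)(1+wv)-w^2uv(1-u)(1-v)$, we obtain
\begin{equation}\label{E:gen}
\rho=r_{m,l}\,\Phi_f\,(1-\delta),\qquad\text{with $\delta$ given by \eqref{E:delta}.}
\end{equation}
Part (a) is the case $f=0$.

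(b) For odd $q$ put $z=z(U^\perp)=\eps\sigma t^l$. Then $\eps S=zP$ and $\rho=B_{m,l}(\pi+zP)/(1+z)$. So $\theta=(1-v)/(1+z)$, as claimed.

Let $q$ be even. Each embedding of $A_0$ extends in $q^{2l}$ ways to an embedding of $A$, and exactly one of these maps $e$ into the nucleus of $V$. Hence $g^\perp(A)=(x)_l$, and a proportion $x^l$ of the non-degenerate $n$-subspaces contain the nucleus. By Lemma~\ref{L:DC}, the spanning proportion for the union of the two orbits is $B_{m,l}\pi$. In that count, the subspaces containing the nucleus correspond to event (0). So the proportions for the two orbits are $B_{m,l}\,p_0/x^l=B_{m,l}P$ and $B_{m,l}(\pi-v^2P)/(1-v^2)$, as claimed.

(c) We have $g^\perp(A)=2(x)_l$. For odd $q$ this is \eqref{E:g}. For even $q$, the space $X$ perpendicular to an image of $A_0$ has dimension $2l+2$, and it contains $q^{2l+1}(1-z(X))$ possible images of $e$. So $g^\perp(A)=g(X)/(1-z(X))=2(x)_l$. Similarly $g^\perp(A')=2(x)_m$, and $g(V)=2(x)_{m+l}(1-\eps h)$. Thus $\rho=B_{m,l}(\pi+\eps S)/(1-\eps h)$. It remains to substitute $P_{m+1,l}=(1-\xi t^n)P$, which is \eqref{E:I1}.\qed

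\subsection{Proof of Theorem~\ref{T:O} for $\min\{n,n'\}=1$}

Here $\rho=1-\theta t$ if $d$ is odd, and $\rho=1-(t+\kappa h)/(1-\eps h)$ if $d$ is even. As $|v|,h\le t$, we get $\rho\ge1-\gcd(2,q-1)\,t/(1-t)$. Equality holds when $n=n'=1$, $\eps=+$ and $\cU=\cU'$. This proves part (c) of Theorem~\ref{T:main}.

If $n=n'=1$ and $U\not\cong U'$, then $\rho=1$. If $\max\{n,n'\}\ge4$, then the relevant one of $|v|,h$ is at most $t^2$. So $\rho\ge\frac13>\omega$ for $q=2$, while for $q\ge3$
\[
\rho\ge1-t\,\frac{1+t^2}{1-t^2}\ge1-t-\tfrac34t^2>\omega.
\]
This proves part (b) in this case.\qed

\subsection{Proof of Theorem~\ref{T:O} for $\min\{n,n'\}\ge2$}

For $q\ge3$ the value in Table~\ref{tab1} satisfies
\begin{equation}\label{E:mu}
\mu=1-t-2t^2+\frac{2t^4}{(1-t)^2}\le1-t-\tfrac32t^2<\omega-\tfrac12t^2.
\end{equation}
So when $q\ge3$ and $U\cong U'$, it is enough to prove $\rho>\omega-t^2/2$. We use Lemmas~\ref{L:VS} and~\ref{L:ratio} throughout, and the inequality $r_{m,l}>\rho_0(2m,2l)$.

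\medskip\noindent\emph{Case (i): $n\ge n'$ are even and $(\eps,\sigma,\sigma')\ne(+,-,-)$.}
If $w=-1$, then $1-\delta=(1-\zeta)(1-uv)$. If $w=1$, then $\delta<0$ when $\sigma\ne\sigma'$, and $\delta<h$ when $\sigma=\sigma'=+$. So $1-\delta\ge(1-\zeta)(1-h)$, and the factor $1-h$ may be omitted if $\sigma\ne\sigma'$.

Let $n=n'=2$, so that $r_{1,1}(1-\zeta)=(1-t)/(1+t^2)$. If $\sigma\ne\sigma'$, then $\rho>(1-t)(1-t^2)>\omega$. Otherwise $\rho\ge(1-t)(1-t^2)/(1+t^2)$. This equals $\frac3{10}>\omega$ for $q=2$, and exceeds $(1-t)(1-2t^2)\ge\mu$ for $q\ge3$.

Let $n\ge4$, so that $\zeta\le t^{d-2}\le t^{n'+2}$. If $n>n'$ then $h\le t^{n'+1}$. So whenever $U\not\cong U'$ we have
\[
1-\delta\ge(1-t^{n'+1})(1-t^{n'+2})>\omega/\rho_0(n,n').
\]
If $U\cong U'$, then the product in Lemma~\ref{L:VS} gives
\[
\frac\rho\omega>\frac{1-t^n}{(1-t^{n+1})^2(1-t^{n+2})}.
\]
This exceeds $1$ for $q=2$, and exceeds $1-t^4$ for all $q$.

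\medskip\noindent\emph{Case (ii): $n\ge n'$ are even and $(\eps,\sigma,\sigma')=(+,-,-)$.}
Here Theorem~\ref{T:exact}(a) reads
\[
\rho=B_{m,l}\,\frac{1+t^{m+l}}{(1-t^m)(1-t^l)}\Bigl(2P-(1+t^m)(1+t^l)K\Bigr).
\]
For $(n,n')=(2,2)$ this is the expression for $\mu$ in \eqref{E:mu}, whose value at $q=2$ is $\frac12$. For $(4,2)$ it is
\[
\frac{1-2t+t^4+2t^5}{(1-t)(1-t^3)}.
\]
This equals $\frac27$ for $q=2$, and exceeds $\frac{1-2t}{1-t}\ge1-t-\frac32t^2\ge\mu$ for $q\ge3$. For $q=2$ we also find $\rho=\frac{11}{35}>\omega$ at $(6,2)$. At $(4,4)$ with $q=2$ we have $P=\frac{469}{1024}$, $K=\frac{29}{64}$ and $B_{2,2}=\frac{256}{357}$, so $\rho=\frac{71}{252}$.

For the remaining parameters put $\Gamma_k=(1+t^k)/(1-t^k)$, so that $\delta<t^{m+l}\Gamma_m\Gamma_l$.
\begin{itemize}
\item Let $l=1$. If $q\ge3$ and $m\ge3$, then $\delta<\frac{28}{13}t^4<t^3$. If $q=2$ and $m\ge4$, then $\delta<\frac{17}{160}<t^3$. Hence $\rho>\omega$.
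\item Let $m>l\ge2$ and $(q,m,l)\ne(2,3,2)$. Then $t^{m-l-1}\Gamma_m\Gamma_l$ is at most $(1+\frac t4)(1+\frac{3t}4)$ for $q\ge3$, and at most $\frac{17}{15}\cdot\frac97$ for $q=2$. Both bounds are below $1+t+t^2<1/(1-t+t^5)$. So $\delta<t^{n'+1}/(1-t+t^{n'+1})$, and $\rho>\omega$.
\item Let $(q,m,l)=(2,3,2)$. Then $\delta<\frac{15}{224}<\frac{79}{1103}=\frac\Lambda{1+\Lambda}$, so $\rho>\omega$.
\item Let $m=l\ge2$. If $q\ge3$, then $\delta<\frac{25}{16}t^4<t^2/2$, which suffices. If $q=2$ and $l\ge3$, then $\Lambda=t^n(2-t^n)$ and $\delta<\frac{81}{49}t^n<\frac{127}{66}t^n\le\frac\Lambda{1+\Lambda}$, so $\rho>\omega$.
\end{itemize}

\noindent\emph{Case (iii): $n\ge3$ is odd and $n'$ is even.}
We show that $\rho>\omega$. Note that $\theta-1\le2t^l/(1-t^l)$, and that the factor $2$ may be omitted for $q=2$.

Let $l=1$. Put $\lambda=4$ for $q=2$ and $\lambda=\frac92$ for $q\ge3$, so that $\theta-1\le\lambda t(1-t)$. Then
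\[
\rho=\frac{(1-t^2)(1-t-(\theta-1)t^n)}{1-t^{n+1}}\ge(1-t)(1-t^2)\frac{1-\lambda t^4}{1-t^4}.
\]
So it suffices that $1-\lambda t^4\ge(1-t^3)(1-t^4)^2(1-t^5)$. For $q=2$ the two sides are $0.75$ and $0.745\ldots$. For $q\ge3$ the right side is less than $(1-3t^4)(1-t^4)^2<1-5t^4+7t^8<1-\frac92t^4$.

Let $l\ge2$. By \eqref{E:I1},
\[
\rho=B_{m,l}\bigl(P_{m+1,l}-(\theta-1+x^l)t^nP_{m,l-1}\bigr),
\]
and $B_{m,l}P_{m+1,l}\ge\rho_0(n,n')$ by \eqref{E:W}. Now $(\theta-1+x^l)(1+t)$ is at most $\frac{19}{32}$ for $q=2$, and at most $t+t^2/2$ for $q\ge3$. Both bounds are below $t/(1-t+t^4)$. Hence $\rho\ge(1-\delta)\rho_0(n,n')$ with $\delta=t^{n+1}/(1-t+t^{n+1})$, as required.

\medskip\noindent\emph{Case (iv): $n\ge n'\ge3$ are odd.}
The expression in Theorem~\ref{T:exact}(c) decreases with $\kappa$. So it suffices to bound it for $\kappa=0$ and all $q$, and for $\kappa=1$ and $q\ge3$.

Put $y=t^{n'}\le t^3$ and $b=t^{m-l}$, so that $h=by$ and $t^n=b^2y$. For the dimensions $(2m,2l)$ we have $\Lambda=y(1+b^2(1-qy))/(1-t)$. Since $\xi\le1+t$, the expression exceeds $\omega$ provided that
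\[
\Delta:=\frac{1-by}{1+\kappa b+(1+t)b^2}-\frac{1-t}{1+b^2(1-qy)}\ge y.
\]
Note that $\Delta$ decreases as $y$ increases.
\begin{itemize}
\item Let $m>l$ and $\kappa=0$, or $m\ge l+2$ and $\kappa=1$. Then $\Delta\ge\frac{1-t^4}{1+t^2+t^3}-(1-t)\ge t^3$. The last step is equivalent to $t^2+t^3+t^5+t^6\le t$.
\item Let $m=l+1$, $\kappa=1$ and $q\ge3$. Then $\Delta\ge\frac{(1-t)(t^2-t^4)}{1+t^2-t^4}\ge\frac8{15}t^2>t^3$.
\item Let $m=l$ and $\kappa=0$. If $q\ge3$, then $\Delta\ge\frac{t(1-t^2)^2}{(2+t)(2-t^2)}\ge\frac t6>t^3$. If $q=2$ and $l\ge2$, then $\Delta\ge\frac{31}{80}-\frac8{31}>\frac1{32}\ge y$. If $q=2$ and $l=1$, then $r_{1,1}=\frac12$ and $\xi=\frac65$ give $\rho\ge\frac{12}{35}>\omega$ directly.
\item Let $m=l$, $\kappa=1$ and $q\ge3$, so that $U\cong U'$. The expression is smaller than its value at $\kappa=0$ by at most $P_{1,1}t^3/(1-t^3)<t^3$. Hence $\rho>\omega-t^3>\omega-t^2/2$.
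\end{itemize}
This covers all cases. Since $\frac{71}{252}<\frac27<\omega$ for $q=2$, Theorem~\ref{T:O} follows.\qed

\section{Larger ambient spaces}\label{S:large}

\begin{proof}[Proof of Theorem~\ref{T:large}]
Let $V$ be symplectic or orthogonal, with $n=2m$ and $n'=2l$, and put $f=\lfloor(d-n-n')/2\rfloor$. The $i$th factor of $\Phi_f$ in \eqref{E:Phi} is
\[
1+\frac{x^i(1-x^m)(1-x^l)}{(1-x^i)(1-x^{m+l+i})}.
\]
So $\Phi_f\ge1$, and $\Phi_f\ge1+\frac34t^2$ if $f\ge1$. If $V$ is symplectic, or orthogonal with $d$ odd, then $g^\perp(W)$ is the same for all non-degenerate $W$. Lemma~\ref{L:DC} then gives $\rho=r_{m,l}\Phi_f>\omega$.

Let $V$ be orthogonal with $d$ even. Then $f\ge1$, and \eqref{E:gen} holds with $|w|\le t$. By \eqref{E:delta} and Lemma~\ref{L:ratio},
\[
\delta\le\frac{t^2h}{(1-t)^2}\ \text{ if }w>0,\qquad
\delta\le\Bigl(t^2h+\frac{h^2}{1-t}\Bigr)(1+t^m)(1+t^l)\ \text{ if }w<0.
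\]
Both bounds are at most $4t^5$ if $m+l\ge3$, and at most $\frac{40}9t^4$ if $m=l=1$ and $q\ge3$. In these cases $\delta\le t^2/2$, so $\Phi_f(1-\delta)>1$ and $\rho>\omega$. If $m=l=1$ and $q=2$, then $\delta\le\frac{27}{64}$ and $\rho\ge\frac12\cdot\frac{19}{16}\cdot\frac{37}{64}>\omega$.

Finally let $V$ be hermitian. Lemma~\ref{L:DC} gives $\rho=r_{n,n'}\Phi_f$, where now $x=-t$ and $(m,l,f)=(n,n',d-n-n')$ in \eqref{E:Phi}. Put $a=x^n$ and $b=x^{n'}$. Then
\[
\log\frac{\Phi_f}{\Phi_1}=\sum_{k\ge1}\frac{(1-a^k)(1-b^k)}k\sum_{i=2}^fx^{ik}\ge0.
\]
Also $\Phi_1=\frac{(1+ta)(1+tb)}{(1+t)(1+tab)}$ increases with each of $a,b\in[-t,1)$, and $r_{n,n'}\ge r_{1,1}$ by Theorem~\ref{T:U}. Hence $\rho$ is least when $n=n'=f=1$, where it equals $(1-t)(1-t-t^2)/(1-t+t^2)$. This is the stated bound.
\end{proof}

\end{document}
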